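\documentclass{article}

\usepackage{amsmath, amssymb, amsthm, fullpage}

\renewcommand{\o}{\overline}
\newcommand{\core}{\mathrm{core}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\res}{{\restriction}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Small Theory With a Powerful Type and Without the Strict Order Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonisolated type is powerful if every model which realizes it realizes all types over the empty set. Pillay and Tanovi\'c asked whether a small theory without the strict order property can have a powerful type. We show that it can. Our example is decidable and eliminates quantifiers, and all of its nonisolated types are powerful. We also show that isomorphism for its countable models is Borel complete.
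\end{abstract}

\section{Introduction}

In 1961, Vaught \cite{Vaught} published an example, due to Ehrenfeucht, of a complete theory with exactly three countable models: a dense linear order with constants $c_0<c_1<\cdots$. Complete theories with finitely many countable models, but more than one, are now called Ehrenfeucht theories. Since the 1970s it has been conjectured that all of them have the strict order property (SOP). The usual starting point is a theorem of Benda \cite{Benda}, that every Ehrenfeucht theory has a type of the following kind.

\begin{definition}
Let $T$ be a complete theory in a countable language, and let $S(T)=\bigcup_n S_n(T)$ be its set of complete types over $\emptyset$. Say $T$ is \emph{small} if $S(T)$ is countable. A nonisolated $p\in S(T)$ is \emph{powerful} if every model of $T$ which realizes $p$ realizes all of $S(T)$.
\end{definition}

The conjecture was proved by Pillay \cite{Pillay} for theories with few links, by Tsuboi \cite{Tsuboi} for increasing unions of $\aleph_0$-categorical theories, and by Tanovi\'c \cite{Tanovic} for theories with infinitely many distinct constants. In their recent survey, Pillay and Tanovi\'c observe that every known powerful type comes from a theory with SOP, and pose the following as an open problem \cite[Problem~5]{PT}:

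\begin{quote}
``Is there a small NSOP (stable) theory with a powerful type?''
\end{quote}

\noindent The nearest example they cite is Herwig's small stable theory with a type of infinite weight \cite{Herwig}. Sudoplatov \cite{Sudoplatov} has announced stable Ehrenfeucht theories, built by a Hrushovski-style construction, and these would be examples. However, the much later survey \cite{PT} treats both the conjecture and the problem as open, and we neither use nor assess that work.

We answer the NSOP question positively. There is a small theory without SOP in which \emph{every} nonisolated type is powerful; the precise statement is Theorem~\ref{MainTheorem}. So the conjecture cannot be proved from smallness and Benda's theorem alone. Our theory is unstable and is not an Ehrenfeucht theory, so we do not settle the stable form of the problem or the conjecture itself.

The method has a parallel in Rast's classification of colored linear orders \cite{Rast}, a class which includes Ehrenfeucht's example. Rast traces his results to two tools. Models can be assembled as sums, and by a relativization lemma of Rubin \cite{Rubin}, whatever the other summands say about a given one can be said inside it. Sums of weights and interpolation play similar roles here.

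In Ehrenfeucht's example, let $w(x)$ be the least $n$ with $x<c_n$, or $\infty$ if there is none. The powerful type is $w(x)=\infty$, and it spreads from point to point because $y\leq x$ implies $w(y)\leq w(x)$. We replace the relation $y\leq x$ by a positive quantity $w(x\to y)$, subject to
\[
w(y)\leq w(x)+w(x\to y).
\]
These quantities add along paths, which destroys the order. But now $w(x\to y)=\infty$ is a new nonisolated condition. To force it from $w(z)=\infty$ we need another quantity $w((x\to y)\to z)$, and so on. This regress would seem to produce uncountably many types. It does not, because the expressions which arise are formulas of intuitionistic logic in $\land$ and $\to$, and by a theorem of Diego there are only finitely many of these in any finite set of variables.

Section~\ref{BackgroundSection} collects what we need from propositional logic, including our form of the relativization lemma. Section~\ref{SumSection} introduces weighted sets and their sums. In Section~\ref{TheorySection} we define the theory and prove the main theorem. Finally, in Section~\ref{ModelsSection}, we show that the theory is Borel complete.

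\section{Background}\label{BackgroundSection}

A \emph{term over $X$} is an expression built from $\top$ and the elements of the set $X$, viewed as propositional variables, using $\land$ and $\to$. The word ``formula'' is kept for first-order formulas. We write $s\vdash t$ if $t$ follows from $s$ in intuitionistic propositional logic, and call $t$ \emph{trivial} if $\top\vdash t$. Let $F(X)$ be the set of terms over $X$, up to mutual derivability. Thus $F(\emptyset)=\{\top\}$ and $F(\{z\})=\{\top,z\}$.

We freely use substitution, replacement of equivalents, Kripke semantics, and the fact that $r\land s\vdash t$ if and only if $r\vdash s\to t$. Also, if $X$ is finite then $\bigwedge X\vdash t$ for all $t\in F(X)$, by induction on $t$. Beyond this we need two published theorems.

\begin{theorem}[Diego \cite{Diego}]\label{DiegoTheorem}
If $X$ is finite, then $F(X)$ is finite.
\end{theorem}

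Diego treats terms in $\to$ alone. This is enough, since every term is equivalent to a conjunction of such terms.

\begin{theorem}[Interpolation; see \cite{Renardel}]\label{InterpolationTheorem}
If $s$ and $t$ are terms and $s\vdash t$, then there is a term $r$ with $s\vdash r$ and $r\vdash t$, each of whose variables occurs in both $s$ and $t$.
\end{theorem}

Note that $r$ is again built from $\top$, $\land$ and $\to$ only. Together these give our substitute for Rubin's lemma.

\begin{lemma}\label{RelativizationLemma}
Let $X$ be finite, and let $s$ be a term, possibly with variables outside $X$. There is an $s^X\in F(X)$ such that $s\vdash s^X$, with the following property. If $t$ and $u$ are terms which share with $s$ only variables from $X$, then $s\land t\vdash u$ if and only if $s^X\land t\vdash u$.
\end{lemma}
\begin{proof}
By Theorem~\ref{DiegoTheorem} we may let $s^X$ be the conjunction of all consequences of $s$ in $F(X)$. If $s\land t\vdash u$, then $s\vdash t\to u$. An interpolant lies in $F(X)$ and so follows from $s^X$. Hence $s^X\land t\vdash u$. The converse holds since $s\vdash s^X$.
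\end{proof}

\subsection{Adding a Variable}

The next lemma will produce the powerful type. It is the syntactic form of a classical construction, familiar from Jankov's characteristic formulas \cite{Jankov}: one makes an algebra subdirectly irreducible by inserting a new element just below its top.

\begin{lemma}\label{ConeLemma}
Let $X$ be finite, $z\notin X$, and $e\in F(X)$. There is an $h\in F(X\cup\{z\})$ such that:
\begin{enumerate}
\item $h^X=e$.
\item $h\nvdash z$.
\item For every $u\in F(X\cup\{z\})$, either $h\vdash u$ or $h\land u\vdash z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D=\{t\in F(X):e\nvdash t\}$, and put
\[
h=e\land\bigwedge_{t\in D}\Big((t\to z)\land\big((z\to t)\to t\big)\Big).
\]

(1) Certainly $h\vdash e$. Substituting $\top$ for $z$ turns $h$ into a term equivalent to $e$, so every consequence of $h$ in $F(X)$ follows from $e$.

(2) Take a Kripke model $\mathcal K$ over $X$ in which $e$ holds everywhere and each $t\in D$ fails somewhere. A disjoint union of rooted countermodels will do, and $\mathcal K$ is empty if $D$ is. Add a new point $\rho$ below all of $\mathcal K$. Let $x\in X$ hold at $\rho$ just when it holds throughout $\mathcal K$, and let $z$ hold exactly on $\mathcal K$.

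A term over $X$ holds at $\rho$ if and only if it holds throughout $\mathcal K$. One direction is persistence. The other is an induction, in which only implication needs comment. If $s\to t$ holds throughout $\mathcal K$ and $s$ holds at $\rho$, then $s$ and hence $t$ hold throughout $\mathcal K$, so $t$ holds at $\rho$.

In particular $e$ holds at $\rho$. Let $t\in D$. Then $t\to z$ holds at $\rho$, since $t$ fails at $\rho$ and $z$ holds at all other points. So does $(z\to t)\to t$, since $z\to t$ is equivalent to $t$ on $\mathcal K$ and therefore fails at $\rho$. Thus $h$ holds at $\rho$ and $z$ does not.

(3) Assuming $h$, each $t\in F(X)\setminus D$ is equivalent to $\top$. For $t\in D$, the terms $t\land z$, $t\to z$ and $z\to t$ are equivalent to $t$, $\top$ and $t$, respectively. By induction, every $u\in F(X\cup\{z\})$ is therefore equivalent under $h$ to $\top$, to $z$, or to some $t\in D$. In the first case $h\vdash u$, and in the other two $h\land u\vdash z$.
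\end{proof}

\subsection{Measures of Complexity}

A complete theory has \emph{SOP} if, in some model, a formula with parameters defines a strict partial order on tuples which has an infinite chain. The parameters can be removed. If $\psi(\o x,\o y,\o c)$ is such a formula, then
\[
\o z=\o z'\ \land\ \psi(\o x,\o y,\o z)\ \land\ \text{``$\psi(-,-,\o z)$ is a strict partial order''}
\]
is one without parameters, comparing $\o x\,\o z$ with $\o y\,\o z'$.

A theory is \emph{Borel complete}, in the sense of Friedman and Stanley \cite{FS}, if isomorphism of countable structures in any countable language is Borel reducible to isomorphism of its models with universe $\omega$. We use the following test class.

\begin{theorem}[Camerlo, Gao \cite{CG}]\label{BooleanTheorem}
The theory of Boolean algebras is Borel complete.
\end{theorem}

\section{Weighted Sets and Their Sums}\label{SumSection}

\begin{definition}
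A \emph{weight} on a set $X$ is a function $w:F(X)\to\omega\cup\{\infty\}$ such that:
\begin{itemize}
\item $w(t)=0$ if and only if $t$ is trivial.
\item If $s\vdash t$, then $w(t)\leq w(s)$.
\item $w(s\land t)\leq w(s)+w(t)$.
\end{itemize}
We call $(X,w)$ a \emph{weighted set}. For $N\geq1$, two weights on $X$ satisfy $w\approx_N w'$ if $\min(w(t),N)=\min(w'(t),N)$ for all $t$.
\end{definition}

We write $w\res X_0$ for the restriction of $w$ to $F(X_0)$. If $X$ is finite, let $\core(w)$ be the conjunction of all terms of finite weight. Then $w(t)<\infty$ if and only if $\core(w)\vdash t$.

Suppose $w_i$ is a weight on $X_i$ for each $i$ in a finite index set. The $X_i$ may overlap, and the $w_i$ need not agree. Their \emph{sum} is the function on $F(\bigcup_iX_i)$ given by
\[
\Big(\bigoplus_i w_i\Big)(t)=\min\Big\{\sum_i w_i(s_i)\ :\ s_i\in F(X_i)\text{ and }\bigwedge_i s_i\vdash t\Big\}.
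\]
Such $s_i$ exist, since $t$ follows from the conjunction of its variables.

\begin{proposition}\label{SumProposition}
Sums have the following properties.
\begin{enumerate}
\item $\bigoplus_iw_i$ is a weight, and it is at most $w_i$ on $F(X_i)$.
\item If $w_i\approx_Nw_i'$ for all $i$, then $\bigoplus_iw_i\approx_N\bigoplus_iw_i'$.
\item If $w_1\leq w_2$ on $F(X_1\cap X_2)$, then $w_1\oplus w_2$ extends $w_1$. In particular, if $w_1$ and $w_2$ agree there, the sum extends both.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The value $0$ is attained exactly when all the $s_i$ can be taken trivial. Witnesses for $s$ are witnesses for each consequence of $s$, and conjoining witnesses for $s$ and $t$ gives witnesses for $s\land t$. For the last assertion, take $s_i=t$ and the other witnesses trivial.

(2) The minimum of $N$ and $\sum_iw_i(s_i)$ depends only on the numbers $\min(w_i(s_i),N)$.

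(3) Let $t\in F(X_1)$, and suppose $s_1\land s_2\vdash t$ with $s_i\in F(X_i)$. Let $X$ be the set of variables of $s_2$ which lie in $X_1$. By Lemma~\ref{RelativizationLemma}, $s_1\land s_2^X\vdash t$. Hence
\[
w_1(t)\leq w_1(s_1)+w_1(s_2^X)\leq w_1(s_1)+w_2(s_2^X)\leq w_1(s_1)+w_2(s_2).
\]
So $w_1(t)\leq(w_1\oplus w_2)(t)$, and (1) gives equality.
\end{proof}

For example, let $v$ be a weight on a finite set $X$ and let $y\notin X$. The \emph{free extension} of $v$ to $X\cup\{y\}$ is the sum of $v$ and the weight on $\{y\}$ which gives $y$ the value $\infty$. It extends $v$ and has the same core.

We need two more ways to adjust a weight. The first strengthens its core.

\begin{lemma}\label{CoreLemma}
Let $w$ be a weight on a finite set $Y$, let $h\in F(Y)$ with $h\vdash\core(w)$, and let $1\leq K<\omega$. Define
\[
w[h,K](t)=\begin{cases}\min(w(t),K)&\text{if }h\vdash t,\\ \infty&\text{otherwise.}\end{cases}
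\]
Then $w[h,K]$ is a weight with core $h$, and $w[h,K]\approx_Kw$. If $X\subseteq Y$ and $w(h^X)\leq K$, then $w[h,K]\res X=w\res X$.
\end{lemma}
\begin{proof}
The function $\min(w,K)$ is a weight, and the consequences of $h$ are closed under $\vdash$ and $\land$. So $w[h,K]$ is a weight with core $h$. If $h\nvdash t$ then $w(t)=\infty$ already, which gives $w[h,K]\approx_Kw$. Finally, if $t\in F(X)$ and $h\vdash t$, then $w(t)\leq w(h^X)\leq K$, so this value is unchanged too.
\end{proof}

The second says that an approximate solution of an extension problem can be made exact on the base. It will make our extension axioms first-order.

\begin{lemma}\label{ApproximationLemma}
Let $X\subseteq Y$ be finite, let $N\geq1$, and put $N'=N\cdot|F(Y)|$. Suppose $w$ is a weight on $Y$ and $v$ is a weight on $X$ with $v\approx_{N'}w\res X$. Then $v$ extends to a weight $w'$ on $Y$ with $w'\approx_Nw$.
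\end{lemma}
\begin{proof}
For $t\in F(Y)$, let $\tilde w(t)$ be the least value of $\sum_{s\in\Gamma}w(s)$, where $\Gamma\subseteq F(Y)$ consists of terms of $w$-weight less than $N$ and $\bigwedge\Gamma\vdash t$. If there is no such $\Gamma$, let $\tilde w(t)=\infty$. Then $\tilde w$ is a weight, $\tilde w\geq w$, and $\tilde w(t)=w(t)$ whenever $w(t)<N$. So $\tilde w\approx_Nw$. Moreover, every finite value of $\tilde w$ is less than $N'$.

If $t\in F(X)$ and $\tilde w(t)<\infty$, then $w(t)<N'$, and so $v(t)=w(t)\leq\tilde w(t)$. Thus $v\leq\tilde w$ on $F(X)$, and $w'=v\oplus\tilde w$ extends $v$ by Proposition~\ref{SumProposition}(3). By parts (2) and (3) of the same proposition, $w'\approx_N(w\res X)\oplus w=w$.
\end{proof}

\section{The Generic Theory}\label{TheorySection}

Let $L$ have an $n$-ary relation symbol $R_{t,k}$ for each $n\geq1$, each term $t(x_1,\ldots,x_n)$, and each $1\leq k<\omega$. A weighted set $(M,w)$ becomes an $L$-structure by letting $R_{t,k}(\o a)$ hold when $w(t(\o a))\leq k$, and this structure determines $w$. Weighted sets are axiomatized by universal sentences. These say that the relations respect substitution of variables for variables, that $R_{\top,1}$ always holds, that $R_{s,k}$ implies $R_{t,l}$ when $s\vdash t$ and $k\leq l$, and that $R_{s,k}$ and $R_{t,l}$ together imply $R_{s\land t,k+l}$.

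If $w$ is a weight on a finite set of variables $\o x$, then by Theorem~\ref{DiegoTheorem} there is a quantifier-free formula $\delta_{w,N}(\o x)$ saying that the entries of $\o x$ are distinct and carry a weight $\approx_Nw$.

\begin{definition}
Let $T$ be the theory of weighted sets together with all the sentences
\[
\forall\o x\,\big(\delta_{w\res X,N'}(\o x)\to\exists y\ \delta_{w,N}(\o x,y)\big).
\]
Here $\o x$ lists a finite, possibly empty set $X$, $y\notin X$, $w$ is a weight on $X\cup\{y\}$, $N\geq1$, and $N'=N\cdot|F(X\cup\{y\})|$.
\end{definition}

\begin{proposition}\label{QEProposition}
Every weighted set embeds in a model of $T$. The theory $T$ is complete, decidable and small, and it eliminates quantifiers.
\end{proposition}
\begin{proof}
Suppose a finite subset $X$ of a weighted set $M$ satisfies the hypothesis of the axiom for $w$ and $N$. Take $y\notin M$. Lemma~\ref{ApproximationLemma} extends the weight of $X$ to some $w'\approx_Nw$ on $X\cup\{y\}$. The sum of $w'$ and the weight of $M$ extends both, so it adds the required witness. Iterating and taking unions of chains gives a model of $T$ containing $M$.

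Now let $M\models T$ be $\aleph_0$-saturated and let $X\subseteq M$ be finite. If $w$ extends the weight of $X$ to one more point, then the axioms realize $\delta_{w,N}$ over $X$ for every $N$, so $w$ itself is realized over $X$. Hence the isomorphisms between finite substructures of two $\aleph_0$-saturated models, including the empty map, form a back-and-forth system. This gives completeness and quantifier elimination.

It follows that the complete types of $n$ distinct elements correspond exactly to the weights on an $n$-element set. These are functions from a finite set to $\omega\cup\{\infty\}$, so $T$ is small.

Finally, $\vdash$ is decidable, so for finite $X$ one can compute $F(X)$ by closing $X\cup\{\top\}$ under the connectives. The axiom for $w$ and $N$ depends only on the weight $\min(w,N')$, for which there are finitely many possibilities. So $T$ is recursively axiomatized, and therefore decidable.
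\end{proof}

Let $p(z)$ be the type $w(z)=\infty$. It is complete, because $F(\{z\})=\{\top,z\}$. It is nonisolated, being the limit of the types $w(z)=k$.

\begin{proposition}\label{PowerfulProposition}
The type $p$ is powerful, and so is every other nonisolated type of $T$.
\end{proposition}
\begin{proof}
Let $v$ be a weight on a finite set of variables $X$, listed as $\o x$. We must realize $v$ in every model which realizes $p$. Let $e=\core(v)$, take $z\notin X$, and let $h$ be given by Lemma~\ref{ConeLemma}. Let $v^+$ be the free extension of $v$ to $X\cup\{z\}$, let $K=\max(1,v(e))$, and put $w=v^+[h,K]$. Since $h^X=e$, Lemma~\ref{CoreLemma} shows that $w$ extends $v$. Since $h\nvdash z$, we have $w(z)=\infty$.

We claim that $w$ is the only weight $w'$ with $w'\approx_{K+1}w$ and $w'(z)=\infty$. Take such a $w'$ and any $u\in F(X\cup\{z\})$. If $h\vdash u$, then $w(u)\leq K$, so $w'(u)=w(u)$. In particular $w'(h)\leq K$. If $h\nvdash u$, then $h\land u\vdash z$, so
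\[
\infty=w'(z)\leq w'(h)+w'(u)\leq K+w'(u).
\]
Thus $w'(u)=\infty=w(u)$, proving the claim.

Since $w$ is realized in some model of $T$ and $p$ is complete, the formula $\exists\o x\,\delta_{w,K+1}(\o x,z)$ belongs to $p$. So if $a\in M\models T$ realizes $p$, there is a $\o b$ in $M$ with $M\models\delta_{w,K+1}(\o b,a)$. By the claim $\o ba$ has weight $w$, and so $\o b$ has weight $v$. Therefore $p$ is powerful.

If every element of a finite set $X$ has finite weight, then so does every term over $X$, because it follows from $\bigwedge X$. The type of $X$ is then isolated by $\delta_{v,N}$, where $v$ is the weight of $X$ and $N$ is large. Hence every realization of a nonisolated type has an entry realizing $p$.
\end{proof}

It remains to rule out SOP. We take a sum around a long cycle and observe that a derivation of small weight cannot use all the summands. Closing a chain into a long cycle is the standard way to treat Shelah's digraphs without short cycles \cite{Shelah} and the Urysohn sphere \cite{CT}.

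\begin{proposition}\label{CycleProposition}
Let $\phi(\o x,\o y)$ be a formula without parameters, and suppose some model of $T$ has a sequence $(\o a_i:i\in\omega)$ with $\phi(\o a_i,\o a_j)$ for all $i<j$. Then for all sufficiently large $m$, some model of $T$ has tuples $(\o b_i:i\in\mathbb Z/m)$ with $\phi(\o b_i,\o b_{i+1})$ for all $i$. In particular, $T$ does not have SOP.
\end{proposition}
\begin{proof}
By quantifier elimination, there is an $N\geq2$ such that the truth of $\phi(\o a,\o b)$ depends only on the equalities among the entries of $\o a\o b$ and on the $\approx_N$-class of their weight. Fix $m>N$.

We may assume the sequence is indiscernible. Then the set of entries of $\o a_i$ is $C\cup B_i$, where $C$ consists of the entries in the coordinates which are constant along the sequence, and $C,B_0,B_1,\ldots$ are pairwise disjoint. So all the pairs $\o a_i\o a_j$ with $i\neq j$ satisfy the same equalities.

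From now on, read indices modulo $m$. Let
\[
Z=C\cup B_0\cup\cdots\cup B_{m-1},\qquad Z_i=C\cup B_i\cup B_{i+1}.
\]
Let $w_i$ be the weight on $Z_i$ obtained by transporting the weight of $\o a_0\o a_1$ along the bijection $\o a_0\o a_1\mapsto\o a_i\o a_{i+1}$. For each $j$, let $u_j$ be the weight on $Z$ obtained by transporting the original weight of $Z$ along the rotation
\[
\o a_0\,\o a_1\cdots\o a_{m-1}\ \mapsto\ \o a_{j+1}\,\o a_{j+2}\cdots\o a_{j+m}.
\]
By indiscernibility, $u_j$ extends $w_i$ for every $i\neq j$.

Let $u=\bigoplus_iw_i$. We claim that $u\res Z_i\approx_Nw_i$ for each $i$. Since $u\leq w_i$ on $F(Z_i)$, it is enough to show that $w_i(t)\leq u(t)$ whenever $t\in F(Z_i)$ and $u(t)<N$. Choose $s_l\in F(Z_l)$ with $\bigwedge_ls_l\vdash t$ and $\sum_lw_l(s_l)=u(t)$. Nontrivial terms have weight at least $1$, so fewer than $N$ of the $s_l$ are nontrivial. As $m-1\geq N$, there is a $j\neq i$ for which $s_j$ is trivial. Then $\bigwedge_{l\neq j}s_l\vdash t$, so
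\[
w_i(t)=u_j(t)\leq\sum_{l\neq j}u_j(s_l)=\sum_{l\neq j}w_l(s_l)=u(t),
\]
as claimed.

Embed $(Z,u)$ in a model of $T$, and let $\o b_i$ be the image of $\o a_i$. By the claim and the choice of $N$, $\phi(\o b_i,\o b_{i+1})$ holds for all $i$. For the last assertion, a formula witnessing SOP has a sequence as in the hypothesis by compactness, but a strict partial order has no cycles.
\end{proof}

Propositions~\ref{QEProposition}, \ref{PowerfulProposition} and~\ref{CycleProposition} together give the result we were after.

\begin{theorem}\label{MainTheorem}
There is a complete, decidable theory $T$ in a countable relational language, with quantifier elimination, such that:
\begin{enumerate}
\item $T$ is small.
\item $T$ does not have the strict order property.
\item $T$ has a powerful $1$-type. Indeed, every nonisolated type of $T$ is powerful.
\end{enumerate}
\end{theorem}

The length of the cycle in Proposition~\ref{CycleProposition} must depend on the formula. For $n\geq 3$, let $\phi_n(x,y)$ say that $w(x\to y)\leq1$ and $w(y\to x)\geq n$. It has no $n$-cycle, since following $n-1$ of the edges would show that the reverse of the remaining edge has weight at most $n-1$. It does have an infinite chain: on $\{a_i:i\in\omega\}$, give weight $1$ to the nontrivial consequences of $\{a_i\to a_j:i<j\}$ and weight $\infty$ to the terms which are not consequences. So $T$ has Shelah's property $\mathrm{SOP}_n$ for every $n\geq3$, and in particular is unstable.

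\section{The Countable Models}\label{ModelsSection}

In Ehrenfeucht's example, any two realizations of the powerful type are forced by a single one, namely the smaller. Models of $T$ need not have this property, and we can use its failure to code Boolean algebras.

For $M\models T$, let $A(M)$ be the set of terms over $M$, where $s$ and $t$ are identified if $s\to t$ and $t\to s$ both have finite weight. The terms of finite weight are closed under $\vdash$ and $\land$, so $\land$ and $\to$ are well defined on $A(M)$. We order $A(M)$ by letting $s\leq t$ when $w(s\to t)<\infty$. Its top element $1$ is the class of terms of finite weight.

\begin{lemma}\label{PrimeLemma}
Let $M\models T$ be prime over a realization $z$ of $p$. Then $z$ is the largest element of $A(M)\setminus\{1\}$.
\end{lemma}
\begin{proof}
Let $t$ have infinite weight. Choose a finite $Y\subseteq M$ containing $z$ and the variables of $t$, let $w$ be the weight of $Y$, and put $h=\core(w)\land t$. Suppose $h\nvdash z$. Then $h^{\{z\}}=\top$, so by Lemma~\ref{CoreLemma} the weights $w[h,K]$ all give $z$ the value $\infty$. They differ from $w$ at $t$, and they converge to $w$ as $K$ grows. So the type of $Y$ over $z$ is not isolated, contradicting primeness. Hence $h\vdash z$, and $t\to z$ has finite weight.
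\end{proof}

\begin{lemma}\label{SolvingLemma}
Let $M\models T$, let $e(\o x,y)$ be a term, and let $X$ be the set of variables $\o x$. If $\o t$ is a tuple from $A(M)$ with $e^X(\o t)=1$, then there is a $b\in A(M)$ with $e(\o t,b)=1$.
\end{lemma}
\begin{proof}
Represent $\o t$ by terms over a finite $Z\subseteq M$, which we may assume is disjoint from $X\cup\{y\}$. Let $v$ be the weight of $Z$, let $c=\core(v)$, and put $h=c\land e(\o t,y)$. Then
\[
e(\o x,y)\land c\land\bigwedge_i\big((x_i\to t_i)\land(t_i\to x_i)\big)\vdash h^Z.
\]
By Lemma~\ref{RelativizationLemma} we may replace $e$ by $e^X$ here. Substituting $\o t$ for $\o x$ then gives $e^X(\o t)\land c\vdash h^Z$, so $v(h^Z)<\infty$.

Let $v^+$ be the free extension of $v$ to $Z\cup\{y\}$. For large $K$, the weight $v^+[h,K]$ extends $v$ and gives $h$ a value at most $K$. By Proposition~\ref{QEProposition}, the formula $R_{h,K}(Z,y)$ therefore has a solution $b$ in $M$.
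\end{proof}

\begin{theorem}
The theory $T$ is Borel complete. In particular, it has $2^{\aleph_0}$ countable models.
\end{theorem}
\begin{proof}
Since $T$ is small, it has a countable model $M_1$ which is prime over a realization $z$ of $p$. Given a countably infinite Boolean algebra $B$ with Stone space $S$, let $A_B$ be the countable set of locally constant functions $S\to A(M_1)$, with pointwise operations and order. We will build a model $M_B\models T$ with $A(M_B)\cong A_B$.

First, $A_B$ determines $B$. For $a\in A_B$, let $\supp(a)$ be the clopen set on which $a\neq1$; every clopen set has this form. Say $a$ \emph{meets} $b$ if they have a common upper bound other than $1$. This happens exactly when their supports intersect. Indeed, the support of a common upper bound lies in the intersection, and by Lemma~\ref{PrimeLemma} the function equal to $z$ on the intersection and $1$ elsewhere is such a bound. So $\supp(a)\subseteq\supp(b)$ if and only if everything which meets $a$ meets $b$. This recovers the clopen algebra of $S$.

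Let $\mathcal C_B$ be the class of finite weighted sets $(X,w)$ with a labeling $\pi:X\to A_B$ such that, for all $t\in F(X)$,
\[
w(t)<\infty\quad\text{if and only if}\quad\pi(t)=1.
\]
Here $\pi(t)$ is the value of $t$ in $A_B$. Equivalently $\core(w)=h_\pi$, where $h_\pi$ is the conjunction of all $t\in F(X)$ with $\pi(t)=1$.

This class is closed under substructures and has countably many isomorphism types. It also has amalgamation, including over $\emptyset$. For suppose $(X_1,w_1,\pi_1)$ and $(X_2,w_2,\pi_2)$ agree on $X_1\cap X_2$. Put $w=w_1\oplus w_2$ and $\pi=\pi_1\cup\pi_2$. Then $\core(w)=\core(w_1)\land\core(w_2)$ follows from $h_\pi$. Each $h_\pi^{X_i}$ has value $1$, and hence finite weight. So for large $K$ the weight $w[h_\pi,K]$ gives an amalgam in $\mathcal C_B$.

Let $M_B$ be the Fra\"iss\'e limit of $\mathcal C_B$, with the labels forgotten. Every element of $A_B$ occurs as a label, so the labeling induces an isomorphism from the terms over $M_B$, identified as above, onto $A_B$.

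To see that $M_B\models T$, suppose a finite $X\subseteq M_B$, listed as $\o x$, satisfies the hypothesis of the axiom for $w$ and $N$. By Lemma~\ref{ApproximationLemma}, the weight of $X$ extends to some $w'\approx_Nw$ on $X\cup\{y\}$. Let $e=\core(w')$. Then $e^X$ has finite weight, so $\pi(e^X)=1$. The labels of $\o x$ are constant on each piece of a finite clopen partition of $S$. Applying Lemma~\ref{SolvingLemma} on each piece gives a $b\in A_B$ with $e(\pi(\o x),b)=1$. Let $\pi'$ extend $\pi\res X$ by $\pi'(y)=b$, so that $h_{\pi'}\vdash e$. For large $K\geq N$, the weight $w'[h_{\pi'},K]$ extends that of $X$ and is $\approx_Nw$, and with $\pi'$ it gives a member of $\mathcal C_B$. It is therefore realized over $X$ in $M_B$, which verifies the axiom.

If $B\cong B'$, then $M_B\cong M_{B'}$ by uniqueness of Fra\"iss\'e limits. If $M_B\cong M_{B'}$, then $A_B\cong A(M_B)\cong A(M_{B'})\cong A_{B'}$, so $B\cong B'$. Finally, elements of $A_B$ are coded by finite partitions of unity in $B$ with values in the fixed algebra $A(M_1)$. So $\mathcal C_B$ can be enumerated in a Borel way from $B$, and the usual construction of the limit, always taking least witnesses, makes $B\mapsto M_B$ Borel. The result now follows from Theorem~\ref{BooleanTheorem}.
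\end{proof}

\end{document}
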